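\documentclass[12pt]{amsart}
\usepackage{amssymb}

\makeatletter \@addtoreset{equation}{section} \makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ini}{\operatorname{in}}

\newtheorem{stat}[equation]{}
\newtheorem{substat}{}[equation]
\theoremstyle{definition}
\newtheorem{parag}[equation]{}
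\newtheorem{subparag}[substat]{}

\title{Complexity and torus actions on degenerations of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\begin{parag}
Two different numbers measure how far a normal projective variety $X$ of dimension $n$ is from being toric, and both are called complexity. The first is the codimension of a general orbit of a torus acting on $X$. The second is attached to a log canonical pair $(X,B=\sum b_iB_i)$ with $-(K_X+B)$ nef:
\[
c(X,B):=n+\varrho(X)-\textstyle\sum b_i,
\]
where $\varrho(X)$ is the rank of the group of Weil divisors modulo algebraic equivalence. This paper deals with the problem of bounding the first number by the second.

Shokurov \cite{Sh} conjectured, and Brown, McKernan, Svaldi and Zong \cite{BMSZ} proved, that $c(X,B)\ge 0$ and that $X$ is toric if $c(X,B)<1$. A surface with an integral boundary $B\sim -K_X$ of complexity one carries a $\CC^*$-action \cite[Th.~5.1]{Pr}. Enwright, Li and Y\'a\~nez \cite{ELY} described the Cox ring of $X$ for $c(X,B)<2$, and related both kinds of complexity one to cluster type varieties; see also \cite[Problem~7.8]{Mo1}. From $c=2$ on, $X$ itself need not have any torus action. For example, a smooth cubic of dimension $n\ge 3$ with $n-1$ general hyperplane sections has complexity $2$ and finite automorphism group. For arbitrary $c$, Moraga \cite[Th.~1.3]{Mo2} recently obtained a birational substitute: a Fano variety is birational to a fibration over a projective space whose relative dimension is bounded in terms of $c$.

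We show that the expected torus always appears after an isotrivial degeneration with mild singularities.
\end{parag}

\begin{stat}{\bf Theorem.}\label{main}
Let $X$ be a variety of Fano type of dimension $n$ and let $L$ be an ample Cartier divisor on $X$. Let $B$ be an effective $\QQ$-divisor such that $(X,B)$ is lc and $-(K_X+B)$ is nef. Put $c:=c(X,B)$.
\begin{enumerate}
\item There is a test configuration of $(X,L)$ whose central fiber $X_0$ is a normal variety of Fano type with a faithful action of a torus of dimension at least $n-\lfloor c\rfloor$.
\item If $X$ is a klt Fano variety and $L$ is a multiple of $-K_X$, this test configuration is special. In particular, $X_0$ is a klt Fano variety.
\item If $B$ is integral, $K_X+B\sim 0$ and $c\le 1$, then $X_0$ can be chosen toric.
\end{enumerate}
\end{stat}

The bound $n-\lfloor c\rfloor$ is optimal for every $n\ge 2$ and every integer $1\le c\le n$ (Proposition~\ref{sharp}). For $c<2$ the Fano type assumption holds automatically \cite[Th.~2]{ELY}. We do not treat varieties that are not of Fano type.

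The same argument applies to singularities. The local case of complexity zero is the characterization of toric singularities by Moraga and Svaldi \cite{MS}.

\begin{stat}{\bf Theorem.}\label{local}
Let $x\in X$ be an $n$-dimensional singularity of klt type. Let $B=\sum b_iB_i$ be an effective $\QQ$-divisor whose components pass through $x$, and assume that $(X,B)$ is lc. Put $c:=n+\varrho_x-\sum b_i$, where $\varrho_x$ is the rank of the subgroup of $\Cl(\OO_{X,x})$ generated by the $B_i$.

Then a sequence of at most $n$ degenerations along divisorial valuations takes $x\in X$ to a singularity of klt type with a faithful action of a torus of dimension at least $n-\lfloor c\rfloor$. If $K_X$ is $\QQ$-Cartier, all these degenerations are $\QQ$-Gorenstein.
\end{stat}

It is well known that lc places of complements on a Fano variety give degenerations \cite{BLX}. In general their central fibers are not klt, or even normal, and a large supply of lc places does not help (Remark~\ref{coreg}). Our main point is that a linear relation among the components of $B$ singles out an lc place whose degeneration is of klt type and has a larger torus (Proposition~\ref{step}). To find the relation we move $B$ to a vertex of a polytope of boundaries, a device taken from \cite[Def.~2.9, Lemma~5.2]{Mo2}.

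\section{Preliminaries}

\begin{parag}
The ground field is $\CC$. For singularities of pairs we follow \cite{KM} and \cite{Ko13}. The log discrepancy of a divisor $E$ over $Y$ with respect to $(Y,\Theta)$ is denoted by $A_{Y,\Theta}(E)$. An \emph{lc place} of an lc pair is a divisor, exceptional or not, with log discrepancy zero. If $Y$ is smooth, $\Theta$ has simple normal crossing (snc) support and its coefficients are at most $1$, then the lc places are exactly the divisors that are monomial in the components of coefficient $1$.

A normal variety $Y$ is of \emph{klt type} if $(Y,\Delta)$ is klt for some effective $\QQ$-divisor $\Delta$. A projective variety is of \emph{Fano type} if, in addition, $-(K_Y+\Delta)$ can be taken ample. A variety of Fano type is rationally connected \cite{Zh}, its nef $\QQ$-Cartier divisors are semiample, and $\varrho$ is the rank of its class group.
\end{parag}

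\begin{parag}{\bf Finite generation.}
For a divisor $E$ over $Y=\Spec R$ and $j\in\ZZ$ put
\[
\fa_j:=\{f\in R\mid \ord_E f\ge j\}.
\]

\begin{substat}{\bf Proposition \cite{BCHM}.}\label{fg}
If $(Y,\Theta)$ is klt, $\Theta\ge 0$ and $A_{Y,\Theta}(E)\le 1$, then the $R$-algebra $\bigoplus_{j\ge 0}\fa_j$ is finitely generated.
\end{substat}

Indeed, by \cite[Cor.~1.4.3]{BCHM} the divisor $E$ lies on a $\QQ$-factorial projective birational model of $Y$ with no other exceptional divisors. This model is of Fano type over $Y$, so \cite[Cor.~1.3.2]{BCHM} applies.
\end{parag}

\begin{parag}{\bf Cones \cite[Lemma~3.1]{Ko13}, \cite{Ko04}.}\label{cones}
Let $L$ be an ample Cartier divisor on a normal projective variety $X$, and let $Y:=\Spec\bigoplus_{m\ge0} H^0(X,mL)$. Suppose that $K_X+\Theta\sim_\QQ-\delta L$, and let $\Theta_Y$ be the cone over $\Theta$. If $(X,\Theta)$ is lc and $\delta\ge0$, then $(Y,\Theta_Y)$ is lc. If $(X,\Theta)$ is klt and $\delta>0$, then $(Y,\Theta_Y)$ is klt.

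In the other direction, let $R$ be a finitely generated, positively graded normal domain with $R_0=\CC$. If $(\Spec R,\Delta)$ is klt for some effective $\CC^*$-invariant $\Delta$, then $\Proj R$ is of Fano type.
\end{parag}

\begin{parag}{\bf Test configurations.}
A \emph{test configuration} of $(X,L)$ is a $\CC^*$-equivariant flat projective family $\XX\to\Aff^1$, with a relatively ample $\QQ$-line bundle, whose restriction to $\Aff^1\setminus\{0\}$ is $(X,L)\times\CC^*$. Let $X$ be a klt Fano variety and $L$ a multiple of $-K_X$. The test configuration is \emph{special} if $-K_\XX$ is $\QQ$-Cartier and proportional to the polarization, and the central fiber is klt.

The next fact is needed only in \S\ref{examples}.

\begin{substat}{\bf Theorem \textup{(Zhuang; see \cite[Th.~4.12]{Xu})}.}\label{zhuang}
The central fiber of a non-trivial special test configuration of $X$ is $\Proj \gr_E\bigoplus_m H^0(X,mL)$ for a divisor $E$ over $X$. Moreover, $E$ is an lc place of an lc pair $(X,\lambda D)$ with $0\le D\sim_\QQ-K_X$ and $0<\lambda<1$.
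\end{substat}
\end{parag}

\section{Degenerations along lc places}

The construction below is familiar from K-stability. For divisors centered at a point, see \cite[\S2.4]{LX}. We need it for arbitrary centers, so we give the proofs.

\begin{parag}{\bf Construction.}\label{construction}
Let $Y=\Spec R$ be a normal affine variety and let $y\in Y$. Let $0\le\Delta\le\Gamma$ be $\QQ$-divisors such that $(Y,\Delta)$ is klt and $(Y,\Gamma)$ is lc. Assume that $(Y,\Gamma)$ has exactly one lc place $E$ and that the center of $E$ contains $y$. Put $v:=\ord_E$ and
\[
\mathcal R:=\bigoplus_{j\in\ZZ}\fa_jt^{-j}\subset R[t,t^{-1}],\qquad
\YY:=\Spec\mathcal R .
\]
The function $t$ defines a flat morphism $\YY\to\Aff^1$. Its central fiber is
\[
Y^0:=\Spec\gr_ER,\qquad \gr_ER:=\bigoplus_{j\ge0}\fa_j/\fa_{j+1},
\]
and $\YY\setminus Y^0=Y\times\CC^*$. Since $\fa_1\subset\mathfrak m_y$, the ideal $\mathfrak m_y/\fa_1\oplus\bigoplus_{j>0}\fa_j/\fa_{j+1}$ defines a point $y^0\in Y^0$. We call $y^0\in Y^0$ the \emph{degeneration of $y\in Y$ along $E$}.

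For a $\QQ$-divisor $\Theta$ on $Y$, let $\bar\Theta$ be the closure of $\Theta\times\CC^*$ in $\YY$.
\end{parag}

\begin{stat}{\bf Proposition.}\label{plt}
The ring $\mathcal R$ is finitely generated and normal. Moreover:
\begin{enumerate}
\item if $K_Y+\Theta$ is $\QQ$-Cartier, then so is $K_\YY+\bar\Theta$;
\item if $(Y,B)$ is lc and $E$ is an lc place of it, then $(\YY,\bar B+Y^0)$ is lc;
\item $(\YY,\bar\Delta+Y^0)$ is plt and $Y^0$ is normal.
\end{enumerate}
\end{stat}

\begin{proof}
Finite generation follows from \ref{fg} applied to $(1-\eta)\Gamma+\eta\Delta$ with $0<\eta\ll1$.

For integers $a,b\ge0$, not both zero, consider the valuation
\[
w_{a,b}\Bigl(\sum f_jt^j\Bigr):=\min_j\bigl(a\,v(f_j)+bj\bigr)
\]
of $\CC(Y)(t)$. Then $\mathcal R=\{f\in R[t,t^{-1}]\mid w_{1,1}(f)\ge0\}$, so $\mathcal R$ is normal. The ring $\gr_ER$ is a domain. Hence $Y^0=\dv(t)$ is a prime divisor, and $\ord_{Y^0}=w_{1,1}$.

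Let $p\colon\YY\to Y\times\Aff^1$ be the natural birational morphism. Suppose that $K_Y+\Theta$ is $\QQ$-Cartier, and put $\Theta^+:=\Theta\times\Aff^1+Y\times\{0\}$. Computing on the product of $\Aff^1$ with a log resolution containing $E$, we get
\begin{equation}\label{eq-A}
A_{Y\times\Aff^1,\Theta^+}(w_{a,b})=a\,A_{Y,\Theta}(E).
\end{equation}
In particular,
\begin{equation}\label{eq-crepant}
K_\YY+\bar\Theta+Y^0=p^*(K_{Y\times\Aff^1}+\Theta^+)+A_{Y,\Theta}(E)\,Y^0 .
\end{equation}
As $Y^0$ is Cartier, this gives (i). It also gives (ii), because $(Y\times\Aff^1,B^+)$ is lc.

By (ii), the pair $(\YY,\bar\Gamma+Y^0)$ is lc, and hence so is $(\YY,\bar\Delta+Y^0)$. Let $u$ be an lc place of the second pair. Then $u$ is an lc place of the first pair, and by \eqref{eq-crepant} it is an lc place of $(Y\times\Aff^1,\Gamma^+)$. Since $E$ is the only lc place of $(Y,\Gamma)$, we have $u=w_{a,b}$ for some $a,b$. Now \eqref{eq-A} and \eqref{eq-crepant} for $\Theta=\Delta$ yield
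\[
0=A_{\YY,\bar\Delta+Y^0}(u)=(a-b)\,A_{Y,\Delta}(E).
\]
Thus $a=b$, so $Y^0$ is the only lc place and the pair is plt. Then $Y^0$ is normal by \cite[Prop.~5.51]{KM}.
\end{proof}

Since $Y^0$ is a normal Cartier divisor, $\YY$ is smooth at every codimension one point of $Y^0$. So the restriction $\Theta^0:=\bar\Theta|_{Y^0}$ is defined for every $\Theta$, and it coincides with the different of $\bar\Theta$. The map $\Theta\mapsto\Theta^0$ is linear, and it preserves integral divisors and effective divisors.

\begin{stat}{\bf Corollary.}\label{limit}
The pair $(Y^0,\Delta^0)$ is klt. For $B\ge0$ as in \textup{\ref{plt}(ii)}, the pair $(Y^0,B^0)$ is lc. Furthermore, let $D$ be an integral divisor on $Y$.
\begin{enumerate}
\item If $D$ is principal near $y$, then $D^0$ is principal near $y^0$.
\item If $D$ is effective and passes through $y$, then $D^0$ passes through $y^0$.
\end{enumerate}
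\end{stat}

\begin{proof}
The first two assertions follow from \ref{plt} by adjunction.

If $D=\dv\psi$ near $y$, then $\bar D=\dv(\psi t^{-v(\psi)})$ near $y^0$, because $p(y^0)=(y,0)$. This proves (i).

For (ii) we may assume that $D$ is prime, with ideal $I\subset\mathfrak m_y$. The ideal of $\bar D$ is $\bigoplus_j(I\cap\fa_j)t^{-j}$, and it vanishes at $y^0$. The set $\bar D\cap Y^0$ is cut out on $\bar D$ by one equation, so it has pure codimension one in $Y^0$. Hence it equals $\Supp D^0$.
\end{proof}

\section{Enlarging the torus}

\begin{parag}{\bf Definition.}
A \emph{$T$-germ} $(y\in Y,\Delta,B)$ consists of
\begin{itemize}
\item a normal affine variety $Y$ on which a torus $T$ acts with finite kernel;
\item a $T$-fixed point $y$;
\item effective $T$-invariant $\QQ$-divisors $\Delta$ and $B$ such that $(Y,\Delta)$ is klt and $(Y,B)$ is lc.
\end{itemize}
The torus may be trivial. No inequality between $\Delta$ and $B$ is assumed.

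\begin{subparag}{\bf Remark.}\label{shrink}
If a closed invariant subset of $Y$ does not contain $y$, then some semi-invariant function vanishes on it but not at $y$. So we can remove the subset by passing to an invariant affine neighborhood of $y$. We call this \emph{shrinking}. If a one-parameter subgroup of $T$ contracts $Y$ to $y$, then shrinking does not change $Y$.
\end{subparag}
\end{parag}

\begin{stat}{\bf Proposition.}\label{step}
Let $(y\in Y,\Delta,B)$ be a $T$-germ. Let $\varphi$ be a non-zero $T$-invariant rational function such that
\begin{enumerate}
\item $\Supp\dv\varphi\subset\Supp B$ near $y$;
\item $(Y,B+\epsilon\dv\varphi)$ is not lc at $y$ for any $\epsilon>0$.
\end{enumerate}
Then, after shrinking, there are a $T$-invariant lc place $E$ of $(Y,B)$ and divisors $\Delta'\le\Gamma$ as in \textup{\ref{construction}} such that $(y^0\in Y^0,\Delta'^0,B^0)$ is a $(T\times\CC^*)$-germ.
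\end{stat}

\begin{proof}
We use the tie breaking of Kawamata and Shokurov, in the direction given by $\varphi$.

Choose an equivariant log resolution $\pi\colon Y'\to Y$ of $(Y,B+\Delta)$ that is a composition of blowups. Let $\sum E_j$ be an invariant snc divisor containing the preimages of $\Supp(B+\Delta)$ and of all the centers of the blowups. Each $E_j$ is invariant, since $T$ is connected. After shrinking, every $\pi(E_j)$ contains $y$, and (i) holds on all of $Y$. Put
\[
\alpha_j:=A_{Y,B}(E_j)\ge0,\qquad \delta_j:=A_{Y,\Delta}(E_j)>0,\qquad \varphi_j:=\ord_{E_j}\varphi ,
\]
and let $J:=\{j\mid\alpha_j=0\}$. By (ii), we have $\varphi_j>0$ for some $j\in J$.

Since $Y$ is affine, there are rational numbers $g_j>0$ such that $-\sum g_jE_j$ is ample. This condition is open and is preserved by scaling. Taking the $g_j$ small and general, we may assume that
\[
\lambda:=\max_{j\in J}\frac{\varphi_j+g_j}{\delta_j}
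\]
is attained at exactly one index, say $j=0$, and that $\varphi_0>0$. Put $E:=E_0$.

For $m$ large and divisible, let $mH$ be a general member of $|-m\sum g_jE_j|$. Then $H+\sum g_jE_j=\pi^*G$ for an effective divisor $G\sim_\QQ0$ on $Y$. For a small rational $\epsilon>0$ define
\[
\Delta':=(1-\lambda\epsilon)B+\lambda\epsilon\Delta+\epsilon\dv\varphi,\qquad
\Gamma:=\Delta'+\epsilon G .
\]
The divisor $\Delta'$ is invariant, and it is effective by (i). Both $K_Y+\Delta'$ and $K_Y+\Gamma$ are $\QQ$-Cartier. We have
\[
A_{Y,\Gamma}(E_j)=(1-\lambda\epsilon)\alpha_j+\epsilon(\lambda\delta_j-\varphi_j-g_j).
\]
This number is zero for $j=0$. It is positive for the other $j\in J$ by the choice of $\lambda$, and for $j\notin J$ because $\epsilon$ is small. As $H+\sum E_j$ has snc support, $(Y,\Gamma)$ is lc and $E$ is its only lc place. Also,
\[
A_{Y,\Delta'}(E_j)=A_{Y,\Gamma}(E_j)+\epsilon g_j>0 ,
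\]
so $(Y,\Delta')$ is klt. Thus Construction~\ref{construction} applies. Since $\alpha_0=0$, Corollary~\ref{limit} shows that $(Y^0,\Delta'^0)$ is klt and $(Y^0,B^0)$ is lc.

The ideals $\fa_j$ are $T$-invariant, so $T\times\CC^*$ acts on $\YY$, with the second factor rescaling $t$. This action preserves $Y^0$, $y^0$, $\Delta'^0$ and $B^0$.

It remains to check that the action on $Y^0$ has finite kernel. Equivalently, the weights of semi-invariant rational functions on $Y^0$ must form a group of rank $\dim T+1$. If $\psi\in\CC(Y)$ is semi-invariant of weight $\chi$, then $\psi t^{-\ord_E\psi}$ restricts to a non-zero rational function on $Y^0$ of weight $(\chi,-\ord_E\psi)$. The characters $\chi$ that occur form a group of rank $\dim T$. The function $\psi=\varphi$ gives the additional weight $(0,-\varphi_0)\ne0$.
\end{proof}

\begin{parag}{\bf Definition (cf.\ \cite[Def.~1.1]{BMSZ}).}
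A \emph{decomposition} $\Sigma$ of a $T$-germ is an inequality
\[
\sum_{i=1}^ka_iD_i\le B,
\]
where $a_i\in\QQ_{>0}$ and the $D_i$ are effective integral invariant divisors passing through $y$. Note that $a_i\le1$, because $(Y,B)$ is lc. Let $\rho(\Sigma)$ be the rank of the subgroup of $\Cl(\OO_{Y,y})$ generated by the $D_i$, and put
\[
s(\Sigma):=\sum a_i-\rho(\Sigma).
\]
\end{parag}

\begin{stat}{\bf Lemma.}\label{vertex}
Let $\Sigma$ be a decomposition of a $T$-germ with $s(\Sigma)>\dim T$. Then we can replace $B$ and $\Sigma$, without decreasing $s(\Sigma)$, so that a function $\varphi$ as in \textup{\ref{step}} exists. If all the $a_i$ are equal to $1$, no replacement is needed.
\end{stat}

\begin{proof}
Write $\rho:=\rho(\Sigma)$. Suppose that $b\in\ZZ^k$ and that $\sum b_iD_i$ is principal near $y$. The corresponding fractional ideal is spanned by semi-invariant functions, and by Nakayama's lemma one of them generates it at $y$. The weight of this generator is the character by which $T$ acts on the fiber at $y$, so it is additive in $b$.

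Let $\Lambda\subset\ZZ^k$ be the group of those $b$ for which $\sum b_iD_i$ is principal near $y$ and this weight is zero. For every $I\subset\{1,\dots,k\}$ we have
\begin{equation}\label{eq-rank}
\operatorname{rk}(\Lambda\cap\ZZ^I)\ge|I|-\rho-\dim T .
\end{equation}

Consider the set
\[
\mathcal P:=\Bigl\{a'\in(a+\Lambda_\RR)\cap\RR^k_{\ge0}\ \Bigm|\ \bigl(Y,\,B+\textstyle\sum(a_i'-a_i)D_i\bigr)\text{ is lc at }y\Bigr\}.
\]
A log resolution shows that $\mathcal P$ is defined by finitely many rational linear inequalities. It contains $a$ and lies in the cube $[0,1]^k$, so it is a rational polytope. Let $a'$ be a vertex at which $\sum a_i'$ is maximal. If $a=(1,\dots,1)$, then $a'=a$.

Put $B':=B+\sum(a_i'-a_i)D_i$ and $I:=\{i\mid a_i'>0\}$, and shrink $Y$ so that $(Y,B')$ is lc. The decomposition $\Sigma'$ given by $\sum_{i\in I}a_i'D_i\le B'$ satisfies $s(\Sigma')\ge s(\Sigma)$. Moreover,
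\[
|I|\ge\sum a_i'\ge\sum a_i>\rho+\dim T .
\]
By \eqref{eq-rank}, there is a non-zero $b\in\Lambda\cap\ZZ^I$.

For small $\epsilon>0$, both vectors $a'\pm\epsilon b$ have non-negative entries. Since $a'$ is a vertex, after changing the sign of $b$ we may assume that $a'+\epsilon b\notin\mathcal P$ for all $\epsilon>0$. So $(Y,B'+\epsilon\sum b_iD_i)$ is not lc at $y$ for small $\epsilon>0$, and by convexity the same holds for all $\epsilon>0$. Take for $\varphi$ an invariant function whose divisor near $y$ is $\sum b_iD_i$.
\end{proof}

\begin{stat}{\bf Theorem.}\label{germs}
Let $\Sigma$ be a decomposition of a $T$-germ $(y\in Y,\Delta,B)$. Then there is a sequence of at most $\dim Y-\dim T$ degenerations as in \textup{\ref{step}} that ends with a $T'$-germ such that $\dim T'\ge s(\Sigma)$.
\end{stat}

\begin{proof}
If $\dim T<s(\Sigma)$, apply \ref{vertex} and then \ref{step}. We obtain a $(T\times\CC^*)$-germ. By \ref{limit}(ii), the inequality $\sum a_iD_i^0\le B^0$ is a decomposition $\Sigma^0$ of this germ. By \ref{limit}(i), we have $\rho(\Sigma^0)\le\rho(\Sigma)$, and so $s(\Sigma^0)\ge s(\Sigma)$. Now repeat. The process stops, because a torus acting with finite kernel has dimension at most $\dim Y$.
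\end{proof}

\section{Proofs of the main results}

Theorem~\ref{local} is the case of \ref{germs} in which $T$ is trivial and $\Sigma$ is the prime decomposition of $B$. Here $s(\Sigma)=n-c$, and we divide the final torus by the finite kernel of its action. The $\QQ$-Gorenstein assertion follows from \ref{plt}(i) with $\Theta=0$, together with adjunction.

\begin{parag}{\bf Proof of Theorem \ref{main}(i).}\label{proof-i}
Since $-(K_X+B)$ is semiample, there is $B^+\ge B$ such that $(X,B^+)$ is lc and $K_X+B^+\sim_\QQ0$. Since $X$ is of Fano type, there is $\Delta\ge0$ such that $(X,\Delta)$ is klt and $K_X+\Delta\sim_\QQ-\delta L$ for some $\delta>0$.

Let $R:=\bigoplus_{m\ge 0} H^0(X,mL)$, let $Y:=\Spec R$, and let $y$ be the vertex. By \ref{cones}, $(y\in Y,\Delta_Y,B^+_Y)$ is a $\CC^*$-germ. The cones over the $B_i$, with coefficients $b_i$, form a decomposition $\Sigma$. As $\Cl(Y)=\Cl(X)/\ZZ L$, we have
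\[
s(\Sigma)\ge\sum b_i-(\varrho(X)-1)=n+1-c .
\]

Apply Theorem~\ref{germs}. By \ref{shrink} no shrinking occurs, so we obtain rings
\[
R^{(0)}=R,\qquad R^{(j+1)}=\gr_{E^{(j)}}R^{(j)},\qquad 0\le j<l .
\]
The ring $R^{(j)}$ is graded by $\ZZ^{j+1}$, and the valuation $v_j:=\ord_{E^{(j)}}$ is invariant under the corresponding torus. With respect to the first grading, all these rings have the same Hilbert function. Also, $l+1\ge n+1-c$.

Put $X_0:=\Proj R^{(l)}$. It is normal, and it is of Fano type by \ref{cones}. The weights of semi-invariant rational functions of degree zero form a group of rank $l$. Hence a torus of dimension $l\ge n-\lfloor c\rfloor$ acts faithfully on $X_0$.

\begin{subparag}\label{single}
It remains to reach $X_0$ by a single test configuration. Choose multihomogeneous generators $x_1,\dots,x_N$ of $R^{(l)}$ of positive degree. Lift them successively to multihomogeneous elements of $R^{(l-1)},\dots,R^{(0)}$. The graded pieces are finite-dimensional, so the lifts generate each ring. Write $R^{(j)}=\CC[x_1,\dots,x_N]/I_j$.

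Let $w_j\in\ZZ^N$ be the vector of values of $v_j$ on the generators of $R^{(j)}$. Let $\ini_{w}$ denote passage to the terms of lowest $w$-weight. Then $\ini_{w_j}I_j\subset I_{j+1}$, and equality holds because the Hilbert functions agree. For a homogeneous ideal $I$ and $M\gg0$ we have
\[
\ini_{w'}(\ini_wI)=\ini_{Mw+w'}I
\]
by \cite[Prop.~1.13]{St}. Hence $I_l=\ini_wI_0$ for some $w\in\ZZ^N$. The relative $\Proj$ of the corresponding Gr\"obner degeneration is a test configuration $(\XX,\mathcal L)$ of $(X,L)$ with central fiber $X_0$. \qed
\end{subparag}

\begin{subparag}{\bf Remark.}
The proof shows more. In the definition of $c$, one may replace $\varrho(X)$ by the rank of the subgroup of $\Cl(X)$ generated by $L$ and the $B_i$.
\end{subparag}
\end{parag}

\begin{parag}{\bf Proof of Theorem \ref{main}(ii).}
Let $L\sim-mK_X$. All fibers of $\XX\to\Aff^1$ are normal, so $\XX$ is normal. We have $\mathcal L\sim_\QQ-mK_\XX$ outside $X_0$. Since $X_0$ is a prime principal divisor, the same holds on all of $\XX$. Thus $-K_\XX$ is $\QQ$-Cartier and relatively ample. By adjunction, $-K_{X_0}$ is $\QQ$-Cartier and ample. Finally, a variety of klt type whose canonical divisor is $\QQ$-Cartier is klt. \qed
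\end{parag}

\begin{parag}{\bf Proof of Theorem \ref{main}(iii).}
Here $B^+=B$ and all $b_i=1$, so Lemma~\ref{vertex} never changes the boundary.

Since $K_X+B\sim0$, the cone carries a $\CC^*$-invariant rational $(n+1)$-form $\Omega$ with divisor $-B_Y$. Such a form survives each degeneration. Indeed, the divisor of $\Omega\wedge dt/t$ on $\YY$ is $-\bar B_Y-Y^0$ by \eqref{eq-crepant}. Its residue along $Y^0$ is invariant under the enlarged torus and has divisor $-B_Y^0$.

We change notation and let $(y\in Y,\Delta,B)$, $T$ and $\Omega$ be the data at the end of the process in \ref{proof-i}. Then $\dim Y=n+1$ and $\dim T\ge n$. If $\dim T=n+1$, we are done. Suppose that $\dim T=n$. It suffices to find a function $\varphi$ as in \ref{step}, because one more degeneration followed by \ref{single} then gives a toric $X_0$.

The field $\CC(Y)^T$ is the function field of a smooth projective curve $C$. This curve is dominated by a variety of Fano type, so $C\simeq\PP^1$. Choose semi-invariant functions $\chi_1,\dots,\chi_n$ whose weights form a basis of the group of all weights. Then $\CC(Y)=\CC(C)(\chi_1,\dots,\chi_n)$ and
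\[
\Omega=\omega\wedge\frac{d\chi_1}{\chi_1}\wedge\dots\wedge\frac{d\chi_n}{\chi_n}
\]
for a non-zero rational $1$-form $\omega$ on $C$. Up to a constant, the pullback of $\omega$ is the contraction of $\Omega$ with the vector fields of the $T$-action. Hence this pullback has no poles along divisors of $Y$ outside $B$.

For $p\in C$ and an integer $M\gg0$, consider the divisorial valuation
\[
\sum_{m\in\ZZ^n} f_m\chi^m\longmapsto\min_m\bigl(\ord_pf_m+M\deg\chi^m\bigr),\qquad f_m\in\CC(C).
\]
It is positive on homogeneous generators of $\CC[Y]$, so it is centered at $y$. Its log discrepancy with respect to $(Y,B)$ is $\ord_p\omega+1$. As $(Y,B)$ is lc, all poles of $\omega$ are simple.

Therefore $\omega$ has two distinct poles $p$ and $q$. Let $\varphi\in\CC(C)$ have divisor $p-q$. The pullback of $\omega$ has a pole along every component of $\dv_Y\varphi$, so $\dv_Y\varphi$ is supported on $B$. The function $\varphi^{-1}$ is non-constant of degree zero, so it is not regular on $Y$. Thus $\varphi$ vanishes along some component of $B$. This component has coefficient $1$ and passes through $y$, so condition \ref{step}(ii) holds. \qed
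\end{parag}

\section{Examples}\label{examples}

\begin{stat}{\bf Proposition.}\label{sharp}
Let $n\ge2$ and $1\le c\le n$ be integers. Then there are a klt Fano variety $X$ of dimension $n$ and a reduced divisor $B$ with the following properties.
\begin{enumerate}
\item The pair $(X,B)$ is lc, $K_X+B\sim_\QQ0$, and $c(X,B)=c$.
\item No torus of dimension greater than $n-c$ acts faithfully on the central fiber of a special test configuration of $X$.
\end{enumerate}
\end{stat}

The examples are products with a projective space. Taking the product of a pair with $\PP^k$ and its toric boundary does not change the complexity.

\begin{parag}{\bf Example: $c=1$.}
Let the quaternion group $Q_8\subset\operatorname{SL}_2(\CC)$ act on $\PP^2\supset\CC^2$, preserving the coordinate triangle. Let $S:=\PP^2/Q_8$. This is a klt del Pezzo surface with $\varrho(S)=1$ and a singular point of type $\mathrm D_4$.

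In codimension one, the quotient map ramifies only along the line at infinity. So the image $B_S$ of the triangle gives an lc pair with $K_S+B_S\sim_\QQ0$. The divisor $B_S$ has two components, and hence $c(S,B_S)=1$.

Suppose that a special test configuration of $X:=S\times\PP^{n-2}$ has toric central fiber. Cut it by $n-2$ general relatively very ample divisors. We get a projective family of surfaces whose central fiber has only cyclic quotient singularities and whose general fiber has a $\mathrm D_4$-point. This is impossible, because cyclic quotient surface singularities deform only to cyclic quotient singularities \cite[\S7]{KSB}.

This example also shows that $K_X+B\sim0$ cannot be weakened to $K_X+B\sim_\QQ0$ in Theorem~\ref{main}(iii).
\end{parag}

For $c\ge2$ we adapt the argument used to compute log canonical thresholds of products (cf.\ \cite{Pu}).

\begin{stat}{\bf Lemma.}\label{product}
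Let $W$ be a klt Fano variety such that $(W,D)$ is lc for every effective $D\sim_\QQ-K_W$. Then any torus acting faithfully on the central fiber of a special test configuration of $X:=W\times\PP^k$ has dimension at most $k$.
\end{stat}

\begin{proof}
By \ref{zhuang}, $W$ has no non-trivial special test configuration. In particular, it has no non-trivial $\CC^*$-action. For a projective variety $P_0$ we have
\[
\Aut^0(W\times P_0)=\Aut^0(W)\times\Aut^0(P_0).
\]
So it is enough to show that the central fiber has the form $W\times P_0$. We may assume that the test configuration is non-trivial. Let $E$, $D$ and $\lambda$ be as in \ref{zhuang}.

A multiple $mD$ defines a rational map $\PP^k\dashrightarrow|-mK_W|$. Resolve it by a projective birational morphism $P\to\PP^k$ with $P$ smooth. The crepant pullback of $(X,\lambda D)$ to $W\times P$ has boundary $\lambda H+W\times\Theta$. Here $H$ is effective, contains no fiber $W\times\{p\}$, and restricts to each fiber as a divisor $\QQ$-linearly equivalent to $-K_W$. The coefficients of $\Theta$ are at most $1$. After blowing up $P$ further, we may assume that $F:=\Supp\Theta$ is snc.

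By hypothesis, $(W,H|_{W\times\{p\}})$ is lc for every $p\in P$. Repeated inversion of adjunction \cite{Ka} shows that $(W\times P,H+W\times F)$ is lc. Writing $A_\bullet$ for the log discrepancies of $E$ over $W\times P$, we get
\[
0=A_{\lambda H+W\times\Theta}\ge A_{\lambda H+W\times F}
=\lambda A_{H+W\times F}+(1-\lambda)A_{W\times F}.
\]
Both terms on the right are non-negative, so $E$ is an lc place of $(W\times P,W\times F)$.

Since $W$ is klt, such a place is monomial in the components of $W\times F$. That is, $E=W\times E'$ for a divisor $E'$ over $\PP^k$. The filtration defined by $E$ therefore involves only the second factor of
\[
H^0(W,-mK_W)\otimes H^0(\PP^k,-mK_{\PP^k}).
\]
Hence the central fiber is a product $W\times P_0$ with $\dim P_0=k$.
\end{proof}

To finish the proof of \ref{sharp}, we need a variety $W$ of dimension $c$ as in \ref{product}, with $\varrho(W)=1$ and with a prime divisor $B_W\sim_\QQ-K_W$ such that $(W,B_W)$ is lc. Then $c(W,B_W)=c$, and we take $X:=W\times\PP^{n-c}$.

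\begin{parag}{\bf Example: $c=2$.}
Let $G\simeq(\ZZ/3\ZZ)^2$ act on $\PP^2$ through the Heisenberg group, and put $W:=\PP^2/G$. The action is free in codimension one and has no fixed point. The degree of every invariant curve is divisible by $3$.

Suppose that some effective $D\sim_\QQ-K_W$ is not lc, and let $\tilde D$ be its pullback. Then $(\PP^2,\lambda\tilde D)$ is not klt for some $\lambda<1$. The non-klt locus is $G$-invariant, and it is connected by the Koll\'ar--Shokurov connectedness theorem. So either it is a point, or its one-dimensional part is an invariant curve of degree at most $2$. Both are impossible.

For $B_W$ we take the image of a smooth $G$-invariant cubic.
\end{parag}

\begin{parag}{\bf Example: $c\ge3$.}
Let $W$ be a general double cover of $\PP^c$ branched along a hypersurface of degree $2c$. Then $\varrho(W)=1$, and $W$ satisfies the hypothesis of \ref{product} by \cite[Th.~2]{Pu}. For $B_W$ we take the preimage of a general hyperplane. This completes the proof of Proposition~\ref{sharp}.
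\end{parag}

\begin{parag}{\bf Remark.}\label{coreg}
In Theorem~\ref{main}(ii), the complexity cannot be replaced by the coregularity, that is, by the dimension of a minimal lc center of a dlt model. On $W=\PP^2/G$, the image of an invariant triangle is a Calabi--Yau boundary of coregularity zero with infinitely many lc places. Nevertheless, $W$ has no non-trivial special test configuration.
\end{parag}

\end{document}
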